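\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{R}^n_+}
\newcommand{\bd}{\partial\mathbb{R}^n_+}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A short proof of the sharp reversed HLS inequality]{A short proof of the sharp reversed Hardy-Littlewood-Sobolev inequality with extended kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof, for all admissible exponents, of the inequality
\begin{equation*}
\int_{\Hs}\int_{\bd}\frac{x_n^\beta}{|x-y|^{n-\alpha}}f(y)g(x)\,dydx\geq C\|f\|_{L^p(\bd)}\|g\|_{L^{q'}(\Hs)},\qquad f,g\geq0,\quad \alpha>n,
\end{equation*}
due to Dai, Hu and Liu. Once the origin is placed at a minimum point of the potential of $f$, it follows from the triangle inequality and H\"older's inequality. The same normalization yields extremal functions as weak limits. In the conformally invariant case, a two-point comparison identifies all of them and gives the best constant. These proofs need no interpolation, Riesz rearrangement inequality, Euler-Lagrange equation or moving spheres. Separately, we shorten the classification of all positive solutions of the Euler-Lagrange system.
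\end{abstract}

\maketitle

{\small {\bf Keywords:} Reversed Hardy-Littlewood-Sobolev inequality; extremal functions; best constant; polarization.}

\section{Introduction}

For $0<\alpha<n$ and $p,q'>1$ with $\frac1p+\frac1{q'}=1+\frac\alpha n$, the inequality of Hardy, Littlewood \cite{HL} and Sobolev \cite{So} reads
\begin{equation}\label{HLS}
\int_{\R^n}\int_{\R^n}|x-y|^{\alpha-n}f(y)g(x)\,dydx\leq C\|f\|_{L^p(\R^n)}\|g\|_{L^{q'}(\R^n)}.
\end{equation}
Its best constant for $p=q'$ was found by Lieb \cite{Lieb}, and other proofs were later given by Carlen and Loss \cite{CL} and by Frank and Lieb \cite{FL}. Sharp analogues on the half space $\Hs=\{x\in\R^n\mid x_n>0\}$ are due to Hang, Wang and Yan \cite{HWY} for the Poisson kernel, to Dou and Zhu \cite{DZ1} for the Riesz kernel, and to Gluck \cite{Gl} for the extended kernel $x_n^\beta|x-y|^{\alpha-n}$.

When $\alpha>n$ and $p,q'\in(0,1)$, inequality \eqref{HLS} holds in the opposite direction for nonnegative functions, as Dou and Zhu \cite{DZ2} and Beckner \cite{Be} showed. Ng\^o and Nguyen \cite{NN} treated the half space with $\beta=0$, and Dai, Hu and Liu \cite{DHL} treated the extended kernel.

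\medskip

This paper gives simpler proofs of the results of \cite{DHL}. For $\beta\geq0$, all four theorems below are theirs. Our arguments never use the sign of $\beta$, so we omit that restriction. Primes denote conjugate exponents, and $\|\phi\|_{s}=\|\phi\|_{L^s}=(\int|\phi|^s)^{1/s}$ for every $s\neq0$. The main inequality is the following.

\begin{thm}[{\cite[Theorem 1.1]{DHL}}]\label{thm1}
Suppose that $\alpha>n\geq2$, $\beta<\frac{\alpha-n}{n-1}$, $p,q'\in(0,1)$ and
\begin{equation}\label{exponents}
p>\frac{n-1}{\alpha-1-(n-1)\beta},\qquad \frac{n-1}{n}\frac1p+\frac1{q'}-\frac{\alpha+\beta-1}{n}=1.
\end{equation}
Then all nonnegative $f\in L^p(\bd)$ and $g\in L^{q'}(\Hs)$ satisfy
\begin{equation}\label{main}
\int_{\Hs}\int_{\bd}\frac{x_n^\beta}{|x-y|^{n-\alpha}}f(y)g(x)\,dydx\geq C\|f\|_{L^p(\bd)}\|g\|_{L^{q'}(\Hs)},
\end{equation}
where $C>0$ depends only on $n,\alpha,\beta,p$.
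\end{thm}

Put $\lambda:=\alpha-n>0$ and
\[
Vf(x):=\int_{\bd}|x-y|^\lambda f(y)\,dy,\qquad Tf:=x_n^\beta\,Vf,\qquad Q(f):=\frac{\|Tf\|_{L^q(\Hs)}}{\|f\|_{L^p(\bd)}}.
\]
The best constant in \eqref{main} is $C^*:=\inf\{Q(f)\mid f\geq0,\ 0<\|f\|_p<\infty\}$.

The proof in \cite{DHL} combines the reversed Young inequality, a weak type estimate and a reversed Marcinkiewicz interpolation theorem. Related inequalities have been derived from the layer cake formula \cite{NN} and from reversed Hardy inequalities \cite{DHM}. The closest argument to ours is that of Guo, Pu and Xia \cite{GPX}, who treat kernels without the factor $x_n^\beta$ and build on Carrillo, Delgadino, Dolbeault, Frank and Hoffmann \cite{CDDFH}. They reduce to symmetric decreasing $f$ by a Riesz type rearrangement inequality. For such $f$ they split the domain of integration to get a bound of the form
\begin{equation}\label{pointwise}
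Vf(x)\geq c\Big(|x|^\lambda\int f\,dy+\int|y|^\lambda f\,dy\Big),
\end{equation}
and they conclude with the Carlson-Levin inequality. Our observation is that \eqref{pointwise} needs no symmetry. It holds for \emph{every} $f$, by one use of the triangle inequality, if the origin is a minimum point of $Vf$.

\medskip

Since this bound is uniform along a normalized minimizing sequence, it also gives the next theorem in a few lines.

\begin{thm}[{\cite[Theorem 1.2]{DHL}}]\label{thm2}
Under the assumptions of Theorem \ref{thm1}, some $f\geq0$ with $\|f\|_{L^p(\bd)}=1$ satisfies $\|Tf\|_{L^q(\Hs)}=C^*$.
\end{thm}

In \cite{DHL} this rests on rearrangement and a refined inequality that excludes vanishing. Dou, Hu and Ma \cite{DHM} avoid rearrangement in a related conformally invariant problem by solving subcritical problems and passing to a renormalized limit. We just take a weak limit of $p$-th powers, a device used for subcritical problems on bounded domains by Dou, Guo and Zhu \cite{DGZ}.

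\medskip

For the conformally invariant exponents, the sharp form of the inequality is explicit. Let $B_1$ be the unit ball of $\R^n$ and $\nu_n$ its volume.

\begin{thm}[{\cite[Theorem 1.4]{DHL}}]\label{thm3}
Let $\alpha>n\geq2$, $\frac{n-\alpha}{2}<\beta<\frac{\alpha-n}{2(n-1)}$, $p=\frac{2(n-1)}{n+\alpha-2}$ and $q=\frac{2n}{n-\alpha-2\beta}$. The best constant in $\|Tf\|_{L^q(\Hs)}\geq C^*\|f\|_{L^p(\bd)}$, $f\geq0$, is
\begin{equation}\label{sharp}
C^*=(n\nu_n)^{-\frac1p}\left(\int_{B_1}\left[\Big(\frac{1-|\xi|^2}{2}\Big)^{\beta}\int_{\partial B_1}|\xi-\eta|^{\alpha-n}d\eta\right]^qd\xi\right)^{\frac1q}.
\end{equation}
The nonzero functions in $L^p(\bd)$ that give equality are exactly
\begin{equation}\label{bubble}
f(y)=c\left(\frac{d}{1+d^2|y-z_0|^2}\right)^{\frac{n+\alpha-2}{2}},\qquad c,d>0,\quad z_0\in\bd.
\end{equation}
\end{thm}

In \cite{DHL} this is deduced from a classification, by moving spheres, of the positive solutions of the Euler-Lagrange system
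\begin{equation}\label{system}
\begin{cases}
u(y)=\int_{\Hs}x_n^{\beta(1-k)}|x-y|^{\alpha-n}v^{-k}(x)\,dx, & y\in\bd,\\[2mm]
v(x)=\int_{\bd}|x-y|^{\alpha-n}u^{-\theta}(y)\,dy, & x\in\Hs.
\end{cases}
\end{equation}
We bypass the system by combining two known tools. One is the two-point rearrangement, or polarization, as used by Baernstein and Taylor \cite{BT} and Brock and Solynin \cite{BS}. The other is Hersch's center of mass normalization \cite{He}, which Frank and Lieb \cite{FL} applied to \eqref{HLS}. We obtain it by minimizing a function on the half space, in the spirit of the conformal barycenter of \cite{DE}. On each hemisphere an extremal function lies either above or below its reflection, and a vanishing center of mass forces the two to agree.

\medskip

The classification also covers solutions that are not known to be minimizers. Theorems \ref{thm1}--\ref{thm3} no longer depend on it, but we include a short proof for completeness.

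\begin{thm}[{\cite[Theorem 1.3]{DHL}}]\label{thm4}
Let $\alpha>n\geq2$, $\beta>\frac{n-\alpha}{2}$, $\beta(1-k)+1>0$ and
\begin{equation}\label{ktheta}
0<k\leq\frac{n+\alpha+2\beta}{\alpha+2\beta-n},\qquad 0<\theta\leq\frac{n+\alpha-2}{\alpha-n}.
\end{equation}
If \eqref{system} has a positive measurable solution $(u,v)$, then $k$ and $\theta$ equal their upper bounds, and there are $c_1,c_2,d>0$ and $z_0\in\bd$ such that, on $\bd$,
\[
\frac{u(y)}{c_1}=\frac{v(y)}{c_2}=\left(\frac{d}{1+d^2|y-z_0|^2}\right)^{\frac{n-\alpha}{2}}.
\]
\end{thm}

Here we do use the moving spheres of Li and Zhu \cite{LZ}, in the integral form of Li \cite{Li}, with the same reflection identities as \cite{DHL}. The savings are that we follow one continuous function until its first zero, and that we compute the critical radius exactly. This removes the narrow region estimates, the case of an infinite radius and the calculus lemmas. We do not discuss the Pohozaev identity in the last section of \cite{DHL}.

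\medskip

Sections 2, 3 and 4 prove the inequality, the existence of extremal functions and the sharp form. Section 5 treats the system \eqref{system}. None of the works cited above is used in the proofs.

\section{The proof of Theorem \ref{thm1}}

Let $w(x):=1+|x|^\lambda$. We have $p',q<0$, and \eqref{exponents} is equivalent to
\begin{equation}\label{exp2}
\beta q>-1,\qquad \lambda=\frac{n-1}{|p'|}+\frac{n+\beta q}{|q|}.
\end{equation}
Both fractions are positive, so $\lambda|p'|>n-1$ and $\lambda|q|>n+\beta q$. Hence, by polar coordinates,
\[
A_1:=\|w\|_{L^{p'}(\bd)}\qquad\text{and}\qquad A_2:=\|x_n^\beta w\|_{L^q(\Hs)}
\]
are positive and finite. H\"older's inequality, applied to $\phi^s=(\phi\psi)^s\psi^{-s}$, gives its reversed form
\begin{equation}\label{holder}
\int\phi\psi\geq\|\phi\|_s\|\psi\|_{s'}\qquad(0<s<1,\ \phi\geq0,\ 0<\psi<\infty).
\end{equation}

For fixed $x\in\Hs$, the ratio $|x-y|^\lambda/w(y)$ lies between two positive constants on $\bd$. So if $\int wf=\infty$, then $Tf\equiv\infty$ and \eqref{main} is trivial. It suffices to consider the class
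\[
\M:=\Big\{f\geq0\ \Big|\ 0<\int_{\bd}wf\,dy<\infty\Big\},
\]
which lies in $L^p(\bd)$ by \eqref{holder}. For $f\in\M$, dominated convergence shows that
\begin{equation}\label{basic}
Vf\text{ is positive and continuous on }\R^n,\qquad \lim_{|x|\to\infty}\frac{Vf(x)}{|x|^\lambda}=\int_{\bd}f\,dy.
\end{equation}
Finally, $Q$ is invariant under the substitutions
\begin{equation}\label{group}
\tilde f(y)=cf(z+ty),\qquad c,t>0,\quad z\in\bd.
\end{equation}
Indeed, $V\tilde f(x)=ct^{1-\alpha}Vf(z+tx)$, so by \eqref{exponents} both norms in $Q$ are multiplied by $ct^{-(n-1)/p}$.

\begin{lem}\label{key}
After a substitution \eqref{group}, any $f\in\M$ satisfies
\begin{equation}\label{normal}
\int_{\bd}wf\,dy=2\qquad\text{and}\qquad Vf\geq2^{-\lambda-2}w\quad\text{on }\R^n.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{basic}, $Vf$ attains its minimum over $\R^n$ at a point $z$. Since $Vf$ is strictly increasing in $|x_n|$, we have $z\in\bd$. Using \eqref{group} with this $z$, $t^\lambda=Vf(z)/\int f$ and $c=t^{n-1}/\int f$, we may assume that
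\[
\int f\,dy=1,\qquad \int|y|^\lambda f\,dy=Vf(0)=\min_{\R^n}Vf=1.
\]
Now integrate $|x|^\lambda\leq2^\lambda(|x-y|^\lambda+|y|^\lambda)$ against $f(y)\,dy$ to get
\[
|x|^\lambda\leq2^\lambda\big(Vf(x)+Vf(0)\big)\leq2^{\lambda+1}Vf(x).
\]
Adding $1\leq Vf(x)$ gives \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $f$ satisfies \eqref{normal}, then $\|Tf\|_q\geq2^{-\lambda-2}A_2$, and $A_1\|f\|_p\leq2$ by \eqref{holder}. By Lemma \ref{key}, therefore, $Q\geq2^{-\lambda-3}A_1A_2$ on all of $\M$. Using \eqref{holder} once more,
\[
\int_{\Hs}g\,Tf\,dx\geq\|g\|_{q'}\|Tf\|_q\geq2^{-\lambda-3}A_1A_2\,\|f\|_p\|g\|_{q'}.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{thm2}}

By Section 2, $C^*=\inf_{\M}Q\in(0,\infty)$. Choose $f_j$ satisfying \eqref{normal} with $Q(f_j)\to C^*$. The functions $(wf_j)^p$ are bounded in the reflexive space $L^{1/p}(\bd)$. Along a subsequence they converge weakly to a nonnegative function, which we write as $(wf)^p$.

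Test this convergence against $w^{-p}$, which lies in the dual space $L^{1/(1-p)}(\bd)$ because $\int w^{p'}<\infty$. We obtain
\[
\|f\|_p=\lim_{j\to\infty}\|f_j\|_p=\lim_{j\to\infty}\frac{\|Tf_j\|_q}{Q(f_j)}\geq\frac{2^{-\lambda-2}A_2}{C^*}>0.
\]
In particular $f\in\M$.

For fixed $x\in\Hs$, multiplication by the bounded function $(|x-\cdot|^\lambda/w)^p$ preserves weak convergence in $L^{1/p}$. Weak lower semicontinuity of the norm then gives
\[
Vf(x)\leq\liminf_{j\to\infty}Vf_j(x).
\]
As $q<0$, \eqref{normal} bounds every $(Tf_j)^q$ above by the integrable function $(2^{-\lambda-2}x_n^\beta w)^q$. So Fatou's lemma applies to upper limits, and
\[
\int_{\Hs}(Tf)^q\,dx\geq\int_{\Hs}\limsup_{j\to\infty}(Tf_j)^q\,dx\geq\lim_{j\to\infty}\int_{\Hs}(Tf_j)^q\,dx=\big(C^*\|f\|_p\big)^q.
\]
This says that $Q(f)\leq C^*$. Thus $f/\|f\|_p$ is an extremal function. \qed

\section{The proof of Theorem \ref{thm3}}

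The exponents of Theorem \ref{thm3} satisfy the assumptions of Theorem \ref{thm1}, so extremal functions exist. Let $f\in\M$ be any one of them.

\medskip

\emph{Step 1. Passing to the ball.} Put
\[
J(\xi):=\frac{2}{|\xi+e_n|^2},\qquad S\xi:=J(\xi)(\xi+e_n)-e_n,\qquad \rho(\xi):=\frac{1-|\xi|^2}{2},
\]
where $e_n=(0,\dots,0,1)$. The inversion $S$ maps $B_1$ onto $\Hs$ with Jacobian $J^n$, and $\partial B_1\setminus\{-e_n\}$ onto $\bd$ with Jacobian $J^{n-1}$. It satisfies $S0=e_n$ and, for $|\xi|<1=|\eta|$,
\[
|S\xi-S\eta|^2=J(\xi)J(\eta)|\xi-\eta|^2,\qquad (S\xi)_n=J(\xi)\rho(\xi),\qquad J(\eta)=\frac{1+|S\eta|^2}{2}.
\]
Define
\[
F(\eta):=J(\eta)^{n-1+\frac\lambda2}f(S\eta),\qquad WF(\xi):=\int_{\partial B_1}|\xi-\eta|^\lambda F(\eta)\,d\eta.
\]
This identifies $\M$ with the nonzero nonnegative functions in $L^1(\partial B_1)$, and $(Vf)\circ S=J^{\lambda/2}WF$. Since $(n-1+\frac\lambda2)p=n-1$ and $(\beta+\frac\lambda2)q=-n$, the powers of $J$ cancel in both norms:
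\begin{equation}\label{ball}
\|f\|_p^p=\int_{\partial B_1}F^p\,d\eta,\qquad \|Tf\|_q^q=\int_{B_1}\rho^{\beta q}(WF)^q\,d\xi=:I(F).
\end{equation}
As $q<0$, our $F$ maximizes $I$ among nonnegative functions with the same $L^p$ norm, and $I(F)<\infty$ because $C^*>0$.

\medskip

\emph{Step 2. Centering.} By \eqref{basic}, for some $c>0$,
\begin{equation}\label{Phi}
\Phi(x):=x_n^{-\lambda/2}Vf(x)\geq c\big(x_n^{-\lambda/2}+|x|^{\lambda/2}\big),\qquad x\in\Hs.
\end{equation}
Hence $\Phi$ has a minimum point in $\Hs$, and after a substitution \eqref{group} this point is $e_n$. Then the gradient of $\Phi\circ S=\rho^{-\lambda/2}WF$ vanishes at $0$, which means that
\begin{equation}\label{center}
\int_{\partial B_1}\eta\,F(\eta)\,d\eta=0.
\end{equation}

\medskip

\emph{Step 3. Reflecting.} Fix a unit vector $e$. Let $\sigma$ be the reflection in $e^\perp$ and $\Sigma:=\{\eta\in\partial B_1\mid\eta\cdot e>0\}$. For $\xi\in B_1$ with $\xi\cdot e>0$,
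\begin{equation}\label{two}
WF(\sigma\xi)\pm WF(\xi)=\int_\Sigma\big(|\sigma\xi-\eta|^\lambda\pm|\xi-\eta|^\lambda\big)\big(F(\eta)\pm F(\sigma\eta)\big)\,d\eta,
\end{equation}
and both kernels are positive. Let $\widehat F$ equal $\max\{F,F\circ\sigma\}$ on $\Sigma$ and $\min\{F,F\circ\sigma\}$ elsewhere. Then $\|\widehat F\|_p=\|F\|_p$. On $\Sigma$, passing from $F$ to $\widehat F$ preserves $F+F\circ\sigma$ and replaces $D:=F-F\circ\sigma$ by $|D|$.

Suppose that $D$ takes each sign on a subset of $\Sigma$ of positive measure. By \eqref{two}, passing to $\widehat F$ keeps the sum of the two positive numbers $WF(\xi)$ and $WF(\sigma\xi)$ and strictly increases their distance. Since $t\mapsto t^q$ is strictly convex, it strictly increases $WF(\xi)^q+WF(\sigma\xi)^q$. Integrating against $\rho^{\beta q}$ over the half ball gives $I(\widehat F)>I(F)$, a contradiction.

So $D$ has one sign a.e.\ on $\Sigma$. But \eqref{center} gives
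\[
\int_\Sigma(\eta\cdot e)D(\eta)\,d\eta=\int_{\partial B_1}(\eta\cdot e)F(\eta)\,d\eta=0,
\]
and therefore $F=F\circ\sigma$ a.e. Since $e$ is arbitrary and reflections generate $O(n)$, the function $F$ is a.e.\ constant.

\medskip

Thus $f$ is a multiple of $(1+|y|^2)^{-\frac{n+\alpha-2}{2}}$, and undoing the substitution of Step 2 gives \eqref{bubble}. Conversely, the functions \eqref{bubble} form a single orbit under \eqref{group}, so all of them are extremal. Taking $F=1$ in \eqref{ball} gives \eqref{sharp}. \qed

\section{The proof of Theorem \ref{thm4}}

Put $f:=u^{-\theta}$ and $g:=x_n^{\beta(1-k)}v^{-k}$, where $u$ and $v$ may a priori take the value $+\infty$.

\medskip

\emph{Step 1. Regularity.} Since $v>0$, $f$ is not a.e.\ zero. Since $u>0$, $v=Vf$ is finite somewhere. Hence $f\in\M$, and $v$ extends to $\R^n$ as in \eqref{basic}. Because $\beta(1-k)>-1$, $g$ is integrable on bounded sets. As $u$ is finite somewhere, it follows that $\int wg<\infty$. By dominated convergence $u$ is continuous, and
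\[
\lim_{|y|\to\infty}\frac{u(y)}{|y|^\lambda}=N:=\int_{\Hs}g\,dx>0,\qquad \lim_{|x|\to\infty}\frac{v(x)}{|x|^\lambda}=M:=\int_{\bd}f\,dy>0.
\]
In particular $f$ is bounded, so $\int_{|y-x|<\delta}|x-y|^{\lambda-1}f(y)\,dy\leq C\delta^{n-2+\lambda}$ uniformly in $x\in\R^n$. We may therefore differentiate $Vf$ under the integral sign, and $v\in C^1(\R^n)$.

By \eqref{Phi}, $\Phi=x_n^{-\lambda/2}v$ has a minimum point $a\in\Hs$. We shall show that
\begin{equation}\label{goal}
u(z)=N|z-a|^\lambda,\qquad v(z)=M|z-a|^\lambda\qquad\text{for every }z\in\bd.
\end{equation}
This is the asserted formula, with $a=z_0+e_n/d$. By translation it is enough to treat $z=0$.

\medskip

\emph{Step 2. Reflection identities.} For $R>0$ let $x^R:=R^2x/|x|^2$ and $v_R(x):=(|x|/R)^\lambda v(x^R)$, and define $u_R$ likewise. These functions extend continuously to $0$, with $v_R(0)=MR^\lambda$ and $u_R(0)=NR^\lambda$. The kernel
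\begin{align*}
K(x,y)&:=\Big(\frac{|x|}{R}\Big)^\lambda|x^R-y|^\lambda-|x-y|^\lambda\\
&\phantom{:}=\Big(|x-y|^2+\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2}\Big)^{\frac\lambda2}-|x-y|^\lambda
\end{align*}
is symmetric, is positive for $|x|,|y|<R$, and satisfies $K(x^R,y)=-(R/|x|)^\lambda K(x,y)$. We have $v-v_R=-\int Kf\,dy$ and $u-u_R=-\int Kg\,dx$. Inverting the part of each integral that lies outside the ball of radius $R$, we get
\begin{align}
(v-v_R)(x)&=\int_{\bd\cap\{|y|<R\}}K(x,y)h(y)\,dy,\qquad h:=\Big(\frac R{|y|}\Big)^{\mu_1}u_R^{-\theta}-u^{-\theta},\label{idv}\\
(u-u_R)(y)&=\int_{\Hs\cap\{|x|<R\}}K(x,y)\,x_n^{\beta(1-k)}\Big[\Big(\frac R{|x|}\Big)^{\mu_2}v_R^{-k}-v^{-k}\Big]dx.\label{idu}
\end{align}
Here $\mu_1:=n+\alpha-2-\lambda\theta$ and $\mu_2:=n+\alpha+2\beta-(\lambda+2\beta)k$ are nonnegative by \eqref{ktheta}.

\medskip

\emph{Step 3. The first zero.} For $r\geq0$ and $|\xi|\leq1$, consider the continuous function
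\[
E(r,\xi):=v(r\xi)-\int_{\bd}\big(r^2-2r\,\xi\cdot y+|\xi|^2|y|^2\big)^{\frac\lambda2}f(y)\,dy.
\]
For $r>0$ it equals $(v-v_r)(r\xi)$. For $\xi\neq0$ it equals $v(r\xi)-|\xi|^\lambda v(r\xi/|\xi|^2)$, which is $C^1$ and vanishes when $|\xi|=1$. Hence $G:=E/(1-|\xi|)$ extends continuously to $[0,\infty)\times\overline{B_1}$, with
\begin{equation}\label{Gbd}
G(r,\omega)=\lambda v(r\omega)-2r\,\omega\cdot\nabla v(r\omega),\qquad|\omega|=1.
\end{equation}
Since $E(0,\xi)=v(0)(1-|\xi|^\lambda)$, we have $G(0,\cdot)>0$ on $\overline{B_1}$. On the other hand, $G(r,0)=v(0)-Mr^\lambda$ is negative for large $r$. So there is a smallest $R>0$ for which $G(R,\cdot)$ has a zero $\xi_0\in\overline{B_1}$, and $G(R,\cdot)\geq0$.

For this $R$ we have $v\geq v_R$ in the ball of radius $R$. By \eqref{idu}, $u\geq u_R$ there, and so $h\geq0$. We claim that $h\equiv0$. If $|\xi_0|<1$, this is immediate from \eqref{idv} at $x=R\xi_0$. If $|\xi_0|=1$, divide \eqref{idv} at $x=tR\xi_0$ by $1-t$ and let $t\uparrow1$. Fatou's lemma gives
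\[
0=G(R,\xi_0)\geq\lambda\int_{\bd\cap\{|y|<R\}}|R\xi_0-y|^{\lambda-2}(R^2-|y|^2)h(y)\,dy,
\]
and the claim follows again.

From $h\equiv0$ and $u\geq u_R$ we get $\mu_1=0$ and $u=u_R$. Then \eqref{idv} gives $v=v_R$, and \eqref{idu} gives $\mu_2=0$. Thus $k$ and $\theta$ equal their upper bounds, and
\[
u(0)=NR^\lambda,\qquad v(0)=MR^\lambda.
\]

\medskip

\emph{Step 4. The value of $R$.} Let $\omega:=a/|a|$ and $\varphi(r):=r^{-\lambda/2}v(r\omega)$. By \eqref{Gbd},
\[
\varphi'(r)=-\tfrac12\,r^{-\frac\lambda2-1}G(r,\omega)<0\qquad\text{for }0<r<R,
\]
while $v=v_R$ gives $\varphi(R^2/r)=\varphi(r)$. So $R$ is the only minimum point of $\varphi$. But $\varphi(r)=\omega_n^{\lambda/2}\Phi(r\omega)$ is minimal at $r=|a|$. Hence $R=|a|$, which proves \eqref{goal}. \qed

\end{document}
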